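\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\D}{\mathcal D}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\Db}{\mathcal D^{\rm b}}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lot}{\otimes^{\bf L}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\SMS}{d\text{-}\mathsf{SMS}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\per}{\mathsf{per}}
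\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\silt}{\mathsf{silt}}
\DeclareMathOperator{\SMC}{\mathsf{SMC}}
\numberwithin{equation}{section}

\title[Simple-minded systems over arbitrary algebras]{Simple-minded systems in negative cluster categories\\ of arbitrary finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over any field and let $d\ge1$. We show that the negative cluster category $\C_{-d}(A)$ has finitely many $d$-simple-minded systems ($d$-SMSs) if and only if $A$ is derived equivalent to a hereditary algebra of Dynkin type, in which case their number is a positive Fuss--Catalan number. The Iyama--Jin map from silting objects in $\D^{[1-d,0]}$ to $d$-SMSs is injective for every $A$, and it is bijective exactly when $A$ is hereditary. If $A$ has finite global dimension, then every $d$-SMS lifts to the derived category, and we give a numerical criterion for it to come from a $d$-truncated silting object. The criterion always holds for piecewise hereditary algebras, and it fails for certain Nakayama algebras.
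\end{abstract}

\maketitle

\section{Introduction}

Simple-minded systems were introduced by Koenig and Liu \cite{KL} to axiomatize the simple modules inside a stable module category. Their higher version, the $d$-simple-minded systems or $d$-SMSs (Definition \ref{Def:SMS}), are the counterpart of cluster tilting objects in $(-d)$-Calabi--Yau categories \cite{CS,CSP}. The basic examples of such categories are the orbit categories $\C_{-d}(H)=\Db(H)/\nu[d]$ of hereditary algebras. For $H$ of Dynkin type, Iyama and Jin \cite{IJ} matched the $d$-SMSs with the silting objects whose cohomology lies in degrees $1-d,\dots,0$. They deduced that the $d$-SMSs are counted by the positive Fuss--Catalan number of Fomin and Reading \cite{FR}. Coelho Sim\~oes, Pauksztello and Ploog \cite{CSPP} extended the bijection to all acyclic quivers over an algebraically closed field.

Less is known outside the hereditary case. For $d=1$, representation-finite self-injective algebras are treated in \cite{CKL}. Jin \cite{J1} showed that the simple modules over a $d$-self-injective dg algebra form a $d$-SMS in its singularity category. Fushimi \cite{Fu} recently proved a converse realization theorem, for $d\ge2$ in characteristic zero. We know of no counting theorem or bijection that applies to the negative cluster category of an arbitrary algebra.

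In this paper we remove the hereditary hypothesis. We count the $d$-SMSs for every finite-dimensional algebra, and we determine exactly when the Iyama--Jin map is a bijection. The main tools are a lifting theorem for $d$-SMSs and a reduction to corner algebras.

\subsection{Counting $d$-simple-minded systems}\label{sec:count}

Let $k$ be a field, $A$ a finite-dimensional $k$-algebra and $d\ge1$. Put $D=\Hom_k(-,k)$, $\D=\Db(\md A)$ and $\nu=-\Lot_ADA$. We write $\D^{\le n}$, $\D^{\ge m}$ and $\D^{[m,n]}$ for the complexes with cohomology in the indicated degrees. The \emph{negative cluster category} of $A$ is
\[ \C_{-d}(A):=\Db(B)/\per B,\qquad\text{where } B:=A\oplus DA[d-1] \]
is the trivial extension dg algebra with zero differential. Restriction along $B\to A$ gives a functor $\pi:\D\to\C_{-d}(A)$. By Keller's theorems \cite[Theorems 1, 2]{K}, $\C_{-d}(A)$ is the triangulated hull of $\D/\nu[d]$ if $A$ has finite global dimension, and it is the orbit category itself if $A$ is piecewise hereditary. For $d=1$ it is the stable module category of the trivial extension algebra $T(A)$.

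A hereditary algebra is \emph{of Dynkin type} if it is representation-finite; it need not be connected. For an irreducible Weyl group $W$ with Coxeter number $h$ and exponents $\epsilon_1,\dots,\epsilon_n$, let
\[ C_d^+(W):=\prod_{i=1}^n\frac{dh+\epsilon_i-1}{\epsilon_i+1}, \]
and extend $C_d^+$ multiplicatively to products. Our first result is a finite type classification.

\begin{Thm}[Theorem \ref{Thm:count}]\label{Thm:A}
For any finite-dimensional $k$-algebra $A$ and any $d\ge1$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\C_{-d}(A)$ has only finitely many $d$-SMSs.
\item For every idempotent $e\ne0$, the algebra $eAe$ has finite global dimension, and each simple $eAe$-module is sent to a shift of itself by a positive power of the Nakayama functor of $eAe$.
\item $A$ is derived equivalent to a hereditary algebra $H$ of Dynkin type.
\end{enumerate}
In this case the number of $d$-SMSs is $C_d^+(W)$, where $W$ is the Weyl group of $H$.
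\end{Thm}

The value $C_d^+(W)$ for $A=H$ is the theorem of \cite{IJ}. The new content is that every algebra outside these derived equivalence classes has infinitely many $d$-SMSs. For $d=1$ we find that $T(A)$ has finitely many simple-minded systems only if it is representation-finite. This sharpens the theorem of Assem, Happel and Rold\'an \cite{AHR} that a representation-finite $T(A)$ forces (c).

A silting object $P\in\per A$ determines a simple-minded collection (SMC) $S_P$ in $\D$. We call $P$ \emph{$d$-truncated} if $\Hom(P,P[j])=0$ for all $j\le-d$. This holds whenever $P\in\D^{[1-d,0]}$. For $d$-truncated $P$, the set
\[ \Psi(P):=\pi(S_P) \]
is a $d$-SMS (Lemma \ref{Lem:Psi}). For hereditary algebras, $\Psi$ is the map studied in \cite{IJ,CSPP}.

\begin{Thm}[Theorem \ref{Thm:bij}]\label{Thm:B}
For any finite-dimensional $k$-algebra $A$ and any $d\ge1$, the map
\[ \Psi:(\silt\per A)\cap\D^{[1-d,0]}\longrightarrow\SMS\C_{-d}(A) \]
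is injective. It is bijective if and only if $A$ is hereditary.
\end{Thm}

\begin{Ex}
Let $d=1$, and let $A$ be the path algebra of $1\to2\to3$ modulo the path of length two. It is derived equivalent to a hereditary algebra of type $A_3$, so there are five $1$-SMSs. Only three of them come from tilting $A$-modules.
\end{Ex}

\subsection{Lifting simple-minded systems}\label{sec:lift}

In this subsection $A$ has finite global dimension and $F:=\nu[d]$. The functor $\pi$ is not dense in general, and the window $\D^{[1-d,0]}$ is not a derived invariant. So it is natural to ask whether $d$-SMSs lie in the image of $\pi$ at all, and which of them come from $d$-truncated silting objects. For $X,Y\in\D$ put
\[ w(X,Y):=\inf\{n\in\Z\mid \Hom_\D(F^nX,Y[j])\ne0\text{ for some }j>0\}\in\Z\cup\{\infty\}. \]
We have $w(F^pX,F^qY)=w(X,Y)-p+q$. Hence the \emph{weight} $w(X_1,X_2)+\dots+w(X_r,X_1)$ of a cycle $X_1,\dots,X_r$ of indecomposable objects ($r\ge1$) depends only on their $F$-orbits.

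\begin{Thm}[Theorems \ref{Thm:cover} and \ref{Thm:cycle}]\label{Thm:C}
Let $A$ have finite global dimension.
\begin{enumerate}[\rm(1)]
\item The functor $\pi$ induces a bijection from the $F$-stable $d$-SMSs of $\D$ to the $d$-SMSs of $\C_{-d}(A)$.
\item A $d$-SMS equals $\Psi(P)$ for some $d$-truncated silting object $P$ if and only if its preimage in $\D$ contains no cycle of negative weight.
\end{enumerate}
\end{Thm}

Part (1) holds for all algebras once $\D$ is replaced by the stable category of graded $T(A)$-modules. It is related in spirit to Rouquier's transfer of gradings along stable equivalences \cite{R}. The weights in (2) are analogous to the graded quivers that Amiot and Oppermann \cite{AO} use for cluster categories.

The criterion gives a short proof of the bijections in \cite{IJ,CSPP}. The proof works over any field and for any hereditary heart.

\begin{Thm}[Theorem \ref{Thm:her}]\label{Thm:D}
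Assume $\D\simeq\Db(\HH)$ for a hereditary abelian category $\HH$, and let $(\D_\HH^{\le0},\D_\HH^{\ge0})$ be the standard $t$-structure of $\Db(\HH)$. Then $P\mapsto S_P$ and $\pi$ give bijections
\[ (\silt\D)\cap\D_\HH^{[1-d,0]}\xrightarrow{1:1}(\SMC\D)\cap\D_\HH^{\le0}\cap\nu\D_\HH^{\ge1-d}\xrightarrow{1:1}\SMS\C_{-d}(A). \]
\end{Thm}

This applies to coherent sheaves on weighted projective lines \cite{GL}. For instance, the simple-minded systems over the trivial extension of a canonical algebra correspond bijectively to basic tilting sheaves.

One might hope that, for every algebra of finite global dimension, all $d$-SMSs come from $d$-truncated silting objects. This is false.

\begin{Prop}[Example \ref{Ex:neg}]\label{Prop:E}
For each $d\ge1$ there is a Nakayama algebra $A$ of finite global dimension, with $d+3$ simple modules, such that some $d$-SMS of $\C_{-d}(A)$ is not of the form $\Psi(P)$.
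\end{Prop}

We do not obtain a parametrization of the $d$-SMSs that have negative cycles. In particular, we do not know whether all of them come from silting objects of $\per B$.

\section{Preliminaries}

Modules are right modules, and we assume without loss of generality that $A$ is basic. We write $\T=\Db(B)$ for the derived category of dg $B$-modules with finite-dimensional total cohomology, and $\C=\C_{-d}(A)$. In a triangulated category, $\mathcal X*\mathcal Y$ consists of the middle terms of triangles $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. The closures under extensions and under sums and summands are denoted by $\Filt$ and $\add$. The \emph{cocone} of a morphism is its cone shifted by $[-1]$.

\begin{Def}\label{Def:SMS}
Let $S$ be a set of objects in a triangulated category $\mathcal E$, considered up to isomorphism. It is a \emph{$d$-SMS} if the following conditions hold.
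\begin{enumerate}
\item[(S1)] $\End(X)$ is a division ring, and $\Hom(X,Y)=0$ for $X\ne Y$ in $S$.
\item[(S2)] $\Hom(X[j],Y)=0$ for $X,Y\in S$ and $0<j<d$.
\item[(S3)] $\mathcal E=\Filt(S[j]\mid0\le j<d)$.
\end{enumerate}
It is an \emph{SMC} if it satisfies (S1), $\Hom(X[j],Y)=0$ for all $X,Y\in S$ and $j>0$, and $\thick S=\mathcal E$.
\end{Def}

\subsection{Silting objects}

Let $\Gamma$ be $A$ or $B$. An object $P\in\per\Gamma$ is \emph{silting} if $\Hom(P,P[>0])=0$ and $\thick P=\per\Gamma$. Silting objects are considered up to $\add$. We use the following standard facts \cite{AI,KY}.

Every silting object $P$ has as many non-isomorphic indecomposable summands as $A$, and
\begin{equation}\label{eq:per}
\per\Gamma=\Filt(\add P[<0])*\add P*\Filt(\add P[>0]).
\end{equation}
The conditions $\Hom(P,X[>0])=0$ and $\Hom(P,X[<0])=0$ define a bounded $t$-structure on $\Db(\Gamma)$. We denote it by $(\D_P^{\le0},\D_P^{\ge0})$ for $\Gamma=A$ and by $(\T_P^{\le0},\T_P^{\ge0})$ for $\Gamma=B$. The functor $\Hom(P,-)$ identifies its heart $\HH_P$ with $\md\End(P)$, and $S_P$ denotes the set of simple objects of $\HH_P$. We write $P\ge Q$ if $\Hom(P,Q[>0])=0$; this means that the aisle of $P$ contains that of $Q$. For $\Gamma=A$, the map $P\mapsto S_P$ is a bijection onto the SMCs of $\D$ \cite[Theorem 6.1]{KY}. If $A$ has finite global dimension, then
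\begin{equation}\label{eq:aisles}
\begin{aligned}
\D_P^{\le0}&=\Filt(\add P[\ge0])=\Filt(S_P[\ge0]),\\
\D_P^{\ge0}&=\Filt(\add\nu P[\le0])=\Filt(S_P[\le0]).
\end{aligned}
\end{equation}

Fix an idempotent $e\in A$, and let $R$ be the set of simple $A$-modules killed by $e$. Put $U_0=(1-e)\Gamma$, and let $U_{m+1}$ be the cone of a left $\add(e\Gamma)$-approximation of $U_m$. By silting mutation \cite[Theorem 2.31]{AI}, each
\begin{equation}\label{eq:Pm}
P_m:=e\Gamma\oplus U_m\quad(m\ge0)
\end{equation}
is silting, and $P_m\ge P_{m+1}\ge P_m[1]$.

\begin{Lem}\label{Lem:mut}
We have $R[m]\subset\HH_{P_m}$. For each simple $A$-module $L\notin R$ there is $L^{(m)}\in S_{P_m}$ such that $L^{(m)}e\cong Le$ in $\Db(e\Gamma e)$ and $\Hom(L^{(m)},Y[j])=0$ for all $Y\in R$ and $j\le m$.
\end{Lem}

\begin{proof}
Let $Y\in R$. Since $Ye=0$, we have $\Hom(P_m,Y[j])=\Hom(U_0[m],Y[j])$, which vanishes for $j\ne m$. So $Y[m]\in\HH_{P_m}$.

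Let $L^{(m)}\in S_{P_m}$ correspond to the summand of $e\Gamma$ with top $L$. Then $L^{(m)}e$ has cohomology only in degree $0$, where it is the simple $\End(e\Gamma)$-module $Le$. The vanishing for $j<m$ holds because $L^{(m)}$ and $Y[m]$ lie in the same heart. A nonzero morphism $L^{(m)}\to Y[m]$ would be a monomorphism in that heart, which is impossible because $Ye=0$.
\end{proof}

\subsection{The singularity category of $B$}

Since $DB\cong B[1-d]$ as dg bimodules, we have
\begin{equation}\label{eq:CY}
D\Hom(Q,X)\cong\Hom(X,Q[1-d])\qquad(Q\in\per B,\ X\in\T).
\end{equation}
Thus $P\in\T_P^{[1-d,0]}$ for every silting object $P\in\per B$. We regard $\C$ as a full subcategory of $\D(B)/\per B$, where $\D(B)$ is the unbounded derived category. The next lemma is essentially contained in \cite{IY} and \cite{J1}. We include the proof because our field is arbitrary and $Y$ may be infinite-dimensional.

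\begin{Lem}\label{Lem:CM}
Let $P\in\per B$ be silting.
\begin{enumerate}[\rm(1)]
\item Let $X\in\T_P^{\ge1-d}$, and let $Y\in\D(B)$ satisfy $\Hom(P,Y[>0])=0$. Then the map
\[ \Hom_{\D(B)}(X,Y)\to\Hom_{\D(B)/\per B}(X,Y) \]
is surjective, and its kernel consists of the morphisms factoring through $\add P$.
\item Every object of $\C$ is isomorphic to an object of $\T_P^{[1-d,0]}$. In particular, $\C$ is Hom-finite.
\item $S_P$ is a $d$-SMS in $\C$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By \eqref{eq:CY} we have $\Hom(X,P[>0])=0$. Together with \eqref{eq:per}, this shows that a morphism $X\to Y$ factoring through $\per B$ factors through $\add P$.

For surjectivity, take a fraction $X\xrightarrow{g}W\xleftarrow{s}Y$, where $s$ has a perfect cone $Q$. By \eqref{eq:per}, the composite $X\to W\to Q$ factors through a morphism $Q'\to Q$ with $Q'\in\Filt(\add P[\le0])$. The latter lifts to $W$, since $\Hom(Q',Y[1])=0$. So $g$ factors through $s$ up to a morphism factoring through $Q'$.

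(2) Let $X\in\T_P^{[a,b]}$ with $a\le1-d$ and $b\ge0$. If $b>0$, the cone of a right $\add(P[-b])$-approximation of $X$ lies in $\T_P^{[a,b-1]}$. If $b=0$ and $a<1-d$, then by \eqref{eq:CY} the cocone of a left $\add(P[1-d-a])$-approximation of $X$ lies in $\T_P^{[a+1,0]}$. Neither operation changes $X$ in $\C$. Hom-finiteness now follows from (1).

(3) Part (2) gives (S3). Part (1) gives (S1) and (S2), provided that no $X\in S_P$ vanishes in $\C$. If one does, then $X\in\add P$ by (1). So $\Hom(X,X[1-d])\ne0$ by \eqref{eq:CY}, and $d=1$. Then $\End(P)$ is a symmetric algebra with a simple projective module, so it has a simple block. Hence so does the derived equivalent algebra $T(A)$. This is impossible, since every indecomposable projective $T(A)$-module has length at least two.
\end{proof}

\begin{Lem}\label{Lem:Psi}
If $P\in\per A$ is a $d$-truncated silting object, then $\pi$ maps $S_P$ bijectively onto a $d$-SMS of $\C$.
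\end{Lem}

\begin{proof}
The object $Q=P\Lot_AB$ generates $\per B$, and
\[ \Hom(Q,Q[j])=\Hom_\D(P,P[j])\oplus D\Hom_\D(P,P[1-d-j]) \]
vanishes for $j>0$. So $Q$ is silting. We have $\Hom_\T(Q,X)=\Hom_\D(P,X)$ for $X\in\D$. Hence the members of $S_P$ are pairwise non-isomorphic simple objects of $\HH_Q$. Counting them gives $S_P=S_Q$, and Lemma \ref{Lem:CM}(3) applies.
\end{proof}

\subsection{The covering functor}

Grade $\Lambda=T(A)$ by putting $A$ in weight $0$ and $DA$ in weight $1$, and let $\sh n$ raise weights by $n$. Put
\[ \hD:=\Db(\md^\Z\Lambda)/\per^\Z\Lambda\simeq\underline{\md}^\Z\Lambda,\qquad F:=\sh{-1}[d-1], \]
where $\per^\Z\Lambda$ consists of the perfect complexes of graded modules. We place objects of $\D$ in weight $0$. The functor $\Tot:\Db(\md^\Z\Lambda)\to\T$ gives degree $i-n(d-1)$ to an element of cohomological degree $i$ and weight $n$. It induces a functor $\pi:\hD\to\C$, which extends the earlier $\pi$ and satisfies $\pi F\cong\pi$. The following facts go back to Happel \cite{H} and Keller \cite{K}.

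\begin{Lem}\label{Lem:orbit}
\begin{enumerate}[\rm(1)]
\item For $X,Y\in\hD$ we have $\Hom_\C(\pi X,\pi Y)=\bigoplus_{n\in\Z}\Hom_{\hD}(F^nX,Y)$, compatibly with composition.
\item The functor $\D\to\hD$ is fully faithful. For $X,Y\in\D$ and $n\ge0$, the morphisms $X\to Y\sh n$ in $\Db(\md^\Z\Lambda)$ and in $\hD$ are the same, and $\Hom_\T(X,Y)=\bigoplus_{n\ge0}\Hom_{\hD}(F^nX,Y)$.
\item We have $FX\cong\nu X[d]$ for $X\in\per A$. If $A$ has finite global dimension, then $\D=\hD$ and $F=\nu[d]$.
\item Let $X,Y\in\D$ satisfy $Y\cong F^nX$ in $\hD$, with $n\ge1$. Then $X,FX,\dots,F^{n-1}X$ lie in $\per A$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Totalizing a minimal graded projective resolution of $X$ gives the same formula for $\Db(\md^\Z\Lambda)$ and $\T$. Let $Y_t$ be the cone of the map to $Y$ from the part of its minimal resolution in degrees $>-t$. A given perfect object has no morphisms to $Y_t$ for $t\gg0$. So in both Verdier quotients the morphisms from $X$ to $Y$ are given by $\varinjlim_t\Hom(X,Y_t)$. This colimit commutes with direct sums.

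(2) The minimal resolution of $X$ is generated in weights $\ge0$, and its part of weight $0$ resolves $X$ over $A$. So in $\Db(\md^\Z\Lambda)$ the space $\Hom(X,Y\sh n)$ is zero for $n<0$ and equals $\Hom_\D(X,Y)$ for $n=0$. For $n\ge0$, the minimal resolution of $Y\sh n$ consists of injective modules with socle in positive weights. Their shifts receive no morphisms from $X$, so the colimit in (1) is constant.

(3) Use the triangle $\nu X\sh1\to X\Lot_A\Lambda\to X\to\nu X\sh1[1]$. If the global dimension is finite, then $\D$ is stable under $F^{\pm1}$, so it contains all graded simple modules.

(4) By (2), the isomorphism $X\cong F^{-n}Y$ comes from a morphism in $\Db(\md^\Z\Lambda)$ with perfect cone. This cone has no cohomology in negative weights, and its part of weight $0$ is $X[1]$. Hence $X\in\per A$. Now $FX\in\D$ by (3), and we use induction on $n$.
\end{proof}

A finite-dimensional $\Z$-graded algebra is local if its degree zero part is local \cite{GG}. So Lemma \ref{Lem:orbit}(1) shows that $\pi X$ has a local endomorphism ring for every indecomposable $X\in\hD$. It also shows that indecomposable objects $X,Y$ satisfy $\pi X\cong\pi Y$ if and only if $Y\cong F^nX$ for some $n$. Since $\C$ is Hom-finite, this $n$ is unique.

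\section{Proof of the main theorems}

\subsection{Lifting simple-minded systems}

We first show that members of a $d$-SMS are gradable. No assumption on $A$ is needed.

\begin{Prop}\label{Prop:grad}
Every $d$-SMS $\Sigma$ of $\C$ is finite, and each $X\in\Sigma$ is isomorphic to $\pi Z$ for an indecomposable $Z\in\hD$.
\end{Prop}

\begin{proof}
The finitely many objects $L[a]$, with $L$ a simple $A$-module and $0\le a<d$, lie in $\Filt(\Sigma'[j]\mid0\le j<d)$ for a finite subset $\Sigma'\subset\Sigma$. By Lemma \ref{Lem:CM}(3) for $P=B$, this category is all of $\C$. Now (S1) and (S2) force $\Sigma=\Sigma'$.

Represent $X\in\Sigma$ by a finite-dimensional dg module lying in $\T^{[1-d,0]}$. Put $\mathcal O=k[t,t^{-1}]$, and make $\widetilde X=X\otimes_k\mathcal O$ a dg $B$-module by
\[ (xt^n)\cdot a=(xa)t^n,\qquad(xt^n)\cdot\varphi=(x\varphi)t^{n+1}\qquad(a\in A,\ \varphi\in DA). \]
Setting $t=1$ gives an exact sequence $0\to\widetilde X\xrightarrow{t-1}\widetilde X\xrightarrow{\varepsilon}X\to0$ of dg $B$-modules. The formula $G(W)=\Hom_{\D(B)/\per B}(W,\widetilde X)$ defines a cohomological functor from $\C$ to $\mathcal O$-modules, with exact sequences
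\begin{equation}\label{eq:G}
G(W)\xrightarrow{t-1}G(W)\xrightarrow{\varepsilon_*}\Hom_\C(W,X)\to G(W[-1])\xrightarrow{t-1}G(W[-1]).
\end{equation}
By Lemma \ref{Lem:CM} we may take $W\in\T^{[1-d,0]}$. Then every element of $G(W)$ is represented by a dg map $\mathbf pW\to\widetilde X$, where $\mathbf pW$ is a fixed cofibrant resolution that is finite-dimensional in each degree. Since $\widetilde X$ is bounded, $G(W)$ is finitely generated over $\mathcal O$.

We claim that $\varepsilon_*\ne0$ for $W=X$. Suppose not. Then (S1) and (S2) show that $\varepsilon_*=0$ for all $W=Y[a]$ with $Y\in\Sigma$ and $0\le a<d$. For these $W$, Nakayama's lemma shows that the localization $G(W)_{(t-1)}$ is zero. By (S3) the same holds for all $W\in\C$. So $t-1$ is bijective on every $G(W)$, and \eqref{eq:G} gives $\End_\C(X)=0$, a contradiction.

Thus there is a dg map $f:\mathbf pX\to\widetilde X$ such that $\varepsilon f$ is nonzero in $\C$, and hence invertible. The image of $f$ is finite-dimensional. So for large $N$ it lies in the dg submodule
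\[ V=\bigoplus_{|n|\le N}Xt^n\ \oplus\ (X\cdot DA)\,t^{N+1}. \]
Giving $Xt^n$ weight $n$ exhibits $V$ as the totalization of an object of $\Db(\md^\Z\Lambda)$. Therefore $X$ is a direct summand of $\bigoplus_i\pi Z_i$ for finitely many indecomposable $Z_i\in\hD$. All the endomorphism rings involved are local, so $X\cong\pi Z_i$ for some $i$.
\end{proof}

Next we lift filtrations. The reduction of length in the proof adapts an argument of Dugas \cite{D}.

\begin{Thm}\label{Thm:cover}
The functor $\pi$ induces a bijection from the $F$-stable $d$-SMSs of $\hD$ to the $d$-SMSs of $\C$.
\end{Thm}

\begin{proof}
The image of an $F$-stable $d$-SMS satisfies (S1) and (S2) by Lemma \ref{Lem:orbit}(1). It satisfies (S3) because $\C=\Filt(\pi\hD)$ by Lemma \ref{Lem:CM}(2).

Conversely, let $\Sigma$ be a $d$-SMS of $\C$, and let $\widetilde\Sigma$ be its preimage in $\hD$. By Proposition \ref{Prop:grad} we have $\pi\widetilde\Sigma=\Sigma$. A finite-dimensional $\Z$-graded division algebra is concentrated in degree zero, so Lemma \ref{Lem:orbit}(1) gives (S1) and (S2) for $\widetilde\Sigma$. It remains to prove (S3).

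For $W\in\C$, let $\ell(W)$ be the least $\ell$ such that $W$ is a direct summand of some $V\in T_1*\dots*T_\ell$, where $T_i=X_i[a_i]$ with $X_i\in\Sigma$ and $0\le a_i<d$. Let $W\ne0$, choose such a $V$ with $\ell=\ell(W)$, and let $0=V_0\to V_1\to\dots\to V_\ell=V$ be the corresponding filtration. If $a_i<a_{i+1}$, then every morphism $T_{i+1}\to T_i[1]$ is zero or invertible. By minimality the connecting morphism is zero, and we can interchange the two factors. So we may assume $a_1\ge\dots\ge a_\ell$. The composite $W\to V\to T_\ell$ is nonzero, since otherwise $W$ would be a summand of $V_{\ell-1}$.

Let $f:W\to T_\ell$ be any nonzero morphism, and extend it by zero to $V$. Let $i$ be minimal such that its restriction to $V_i$ is nonzero. This restriction factors through a nonzero morphism $T_i\to T_\ell$, which is invertible because $0\le a_i-a_\ell<d$. By the octahedral axiom, the cocone of $V\to T_\ell$ lies in $V_{i-1}*T_{i+1}*\dots*T_\ell$. The cocone of $f$ is a summand of it, so it has a smaller value of $\ell$ than $W$.

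Now let $W=\pi Z$ with $0\ne Z\in\hD$. By Lemma \ref{Lem:orbit}(1) we can take $f=\pi g$ for some $g:Z\to X[a_\ell]$ with $X\in\widetilde\Sigma$. Induction on $\ell(\pi Z)$ gives $Z\in\Filt(\widetilde\Sigma[j]\mid0\le j<d)$.
\end{proof}

In the rest of this subsection $A$ has finite global dimension. We have $F\D^{\le0}\subset\D^{\le-d}$ and all objects of $\D$ are perfect, so indeed $w(X,Y)>-\infty$. Serre duality takes the form
\begin{equation}\label{eq:SD}
\Hom(X,F^nY[j])\cong D\Hom(F^{n-1}Y[j+d],X).
\end{equation}

\begin{Prop}\label{Prop:pos}
Let $S\subset\D$ be a set that $\pi$ maps bijectively onto a $d$-SMS. Then $S=S_P$ for a $d$-truncated silting object $P$ if and only if $w(X,Y)\ge0$ for all $X,Y\in S$.
\end{Prop}

\begin{proof}
The condition on $w$ says that $\Hom(X,F^nY[j])=0$ for $X,Y\in S$ and $n,j\ge1$. By Serre duality, a silting object $P$ is $d$-truncated if and only if $FP\in\D_P^{\le-1}$. By \eqref{eq:aisles}, this is equivalent to $FS_P\subset\D_P^{\le-1}$, and also to $F\D_P^{\le0}\subset\D_P^{\le-1}$. So the ``only if'' part follows from \eqref{eq:SD}.

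Conversely, assume the condition on $w$. By Theorem \ref{Thm:cover}, $\bigcup_nF^nS$ is a $d$-SMS of $\D$. Combining its properties (S1) and (S2) with the condition and \eqref{eq:SD}, we obtain
\begin{equation}\label{eq:van}
\Hom(X,F^nY[j])=0\quad\text{for }X,Y\in S,\text{ if }n\ge1,\ j\ge1-d\text{ or }n\ge2,\ j\ge-d.
\end{equation}
By \eqref{eq:SD}, the case $n=1$ says that $\Hom(Y[i],X)=0$ for $i>0$. The case $n=2$ says that $\Hom(FY[i],X)=0$ for $i\ge0$. Suppose we know that $\thick S=\D$. Then the first vanishing shows that $S$ is an SMC, say $S=S_P$. The second shows that $FS\subset\D_P^{\le-1}$, so $P$ is $d$-truncated.

It remains to prove $\thick S=\D$. Put $\G=\Filt(S[a]\mid0\le a<d)$. Let $\G_{<m}$ and $\G_{\ge m}$ be the extension closures of the categories $F^n\G$ with $n<m$ and with $n\ge m$. By \eqref{eq:van},
\[ \Hom(\G_{<m},\G_{\ge m}[j])=0\quad(j\ge0),\qquad\Hom(\G_{<0},\G_{\ge1}[-1])=0. \]
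The first equality for $j=1$ allows us to reorder the filtrations given by (S3), so $\D=\G_{<0}*\G*\G_{\ge1}$. Put $\U=\{Z\mid\Hom(\G_{<0},Z)=0\}$. Then $\G_{\ge0}\subset\U\subset\add(\G*\G_{\ge1})$ and $\G_{\ge1}\subset\U[1]$. Hence $\U\subset\add(\G*\U[1])$, and by iteration
\[ \U\subset\add\bigl((\thick S)*\U[m]\bigr)\qquad\text{for all }m\ge1. \]
Since $S$ is finite, $\U\subset\add\G_{\ge0}\subset\D^{\le c}$ for some $c$. Each $Z\in\U$ is perfect, so $\Hom(Z,\U[m])=0$ for $m\gg0$. It follows that $Z\in\thick S$. Finally, (S3) gives $F^nA\in\G_{\ge0}\subset\U$ for $n\gg0$, and $F^nA$ generates $\D$.
\end{proof}

\begin{Thm}\label{Thm:cycle}
A $d$-SMS $\Sigma$ of $\C$ equals $\Psi(P)$ for a $d$-truncated silting object $P$ if and only if its preimage in $\D$ contains no cycle of negative weight.
\end{Thm}

\begin{proof}
By Proposition \ref{Prop:grad} there is a finite set $S\subset\D$ mapping bijectively onto $\Sigma$. Every other such set has the form $\{F^{p_X}X\mid X\in S\}$. By Proposition \ref{Prop:pos}, $\Sigma$ has the required form if and only if there are integers $p_X$ with
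\[ w(X,Y)-p_X+p_Y\ge0\qquad(X,Y\in S). \]
Summing along a cycle shows that the condition on cycles is necessary. If it holds, let $-p_Y$ be the least total weight of a walk in $S$ ending at $Y$, the empty walk included. These integers solve the inequalities.
\end{proof}

\begin{Thm}\label{Thm:her}
If $\D\simeq\Db(\HH)$ with $\HH$ hereditary, then the two maps in Theorem \ref{Thm:D} are bijections.
\end{Thm}

\begin{proof}
Put $\mathcal F=\D_\HH^{\le0}\cap\nu\D_\HH^{\ge1-d}=\D_\HH^{\le0}\cap F\D_\HH^{\ge1}$. By \eqref{eq:aisles}, $P\in\D_\HH^{[1-d,0]}$ if and only if $S_P\subset\mathcal F$. This gives the first bijection, which is a case of the refined silting--$t$-structure correspondence of \cite{IJ}. Such a $P$ is $d$-truncated, so the second map is well defined by Lemma \ref{Lem:Psi}.

Each indecomposable $X$ lies in $\HH[i]$ for a unique $i=:\deg X$. Since $\Hom(X,\nu X)\ne0$, we have $\deg FX-\deg X\in\{d,d+1\}$. Hence every $F$-orbit of indecomposable objects meets $\mathcal F$ exactly once, and this member satisfies $0\le\deg X\le d$. In particular, the second map is injective.

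By Proposition \ref{Prop:grad}, any $d$-SMS is the bijective image of a set $S\subset\mathcal F$. For $X,Y\in S$ and $n,j\ge1$ we have $\deg F^{n-1}Y[j+d]>d\ge\deg X$. So $w(X,Y)\ge0$ by \eqref{eq:SD}, and $S$ is an SMC by Proposition \ref{Prop:pos}.
\end{proof}

The following example proves Proposition \ref{Prop:E}.

\begin{Ex}\label{Ex:neg}
Let $A$ be given by the cyclic quiver with arrows $i\to i+1$ for $i\in\Z/(d+3)\Z$, modulo all paths of length two except $1\to2\to3$. Let $L_i$ be the top of $e_iA$. Then $\rad e_iA=L_{i+1}$ for $i\ne1$, and $\rad e_1A=e_2A$. So $A$ has finite global dimension. For $i\in\{0,1,2\}$ and $j>0$, the only nonzero group $\Ext_A^j(L_i,L_0)$ is $\Ext_A^{d+1}(L_2,L_0)$.

Since $F^nL_i\in\D^{\le-nd}$ for $n\ge0$, Lemma \ref{Lem:orbit}(2) shows that for $j\le d$ the space $\Hom_\T(L_i,L_0[j])$ is $\Ext_A^j(L_i,L_0)$, plus the summand $\Hom_A(L_i\otimes_ADA,L_0)$ when $j=d$. Now $L_i\otimes_ADA=D\Hom_A(L_i,A)$. This module equals $L_0$ for $i=1$, and it has no composition factor $L_0$ for $i\ne1$. So for $i\in\{0,1,2\}$ and $j\le d$, the only nonzero spaces $\Hom_\T(L_i,L_0[j])$ are
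\[ \End_\T(L_0)=k\qquad\text{and}\qquad\Hom_\T(L_1,L_0[d])=k\xi. \]
Here $\xi$ corresponds to a morphism $u:L_1\to F^{-1}L_0[d]$ in $\D$. Form triangles
\begin{gather*}
L_0[d-1]\to X\to L_1\xrightarrow{\xi}L_0[d]\quad\text{in }\T,\\
F^{-1}L_0[d-1]\xrightarrow{v}Y\to L_1\xrightarrow{u}F^{-1}L_0[d]\quad\text{in }\D.
\end{gather*}
Then $\pi Y\cong X$ in $\C$.

Let $P=P_d$ be the silting object \eqref{eq:Pm} for $\Gamma=B$ and $e=1-e_0$. We claim that $L_0[d]$, $X$ and $L_2$ belong to $S_P$. Exactly one member of $S_P$ is killed by $e$. The object $L_0[d]\in\HH_P$ is filtered by this member and has endomorphism ring $k$, so it is this member.

Let $Z$ be $X$ or $L_2$. The computation above gives $\Hom(Z,L_0[j])=0$ for $j\le d$. Since $Z\in\T^{\ge1-d}$, we also have $\Hom(L_0[j],Z)=0$ for $j\ge d$. As $Ze$ is a simple module, the cohomology objects of $Z$ for the $t$-structure of $P$ lie in $\Filt(L_0[d])$ in all nonzero degrees. The two vanishing statements therefore force $Z\in\HH_P$. They also show that $L_0[d]$ is neither a subobject nor a quotient of $Z$. Since $Z$ has only one other composition factor, it is simple. This proves the claim.

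By Lemma \ref{Lem:CM}(3), $S_P$ is a $d$-SMS, and its preimage contains $L_0[d]$, $Y$ and $L_2$. We estimate the weight of this cycle.
\begin{itemize}
\item We have $v\ne0$, since otherwise $u$ would be invertible and $Y=0$. So $w(L_0[d],Y)\le-1$.
\item We have $\Hom(F^{-1}L_0[d],L_2[1])\cong D\Hom(L_2[1],L_0)=0$. Hence $\Ext_A^1(L_1,L_2)\ne0$ embeds in $\Hom(Y,L_2[1])$, and $w(Y,L_2)\le0$.
\item We have $\Ext_A^{d+1}(L_2,L_0)\ne0$, so $w(L_2,L_0[d])\le0$.
\end{itemize}
The weight is negative. By Theorem \ref{Thm:cycle}, this $d$-SMS is not in the image of $\Psi$.
\end{Ex}

\subsection{Proof of the results in Section \ref{sec:count}}

The algebra $A$ is now arbitrary again.

\begin{Thm}\label{Thm:bij}
The map $\Psi:(\silt\per A)\cap\D^{[1-d,0]}\to\SMS\C$ is injective. It is surjective if and only if $A$ is hereditary.
\end{Thm}

\begin{proof}
Let $P\in\D^{[1-d,0]}$ be silting. Then $A\ge P$, and $\Hom(P,DA[j])=D\mathrm H^{-j}(P)=0$ for $j\ge d$. The latter says that $DA[d]\in\D_P^{\le-1}$. Hence $S_P$ is contained in
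\[ \mathcal F:=\{X\in\D^{\le0}\mid\Hom(DA[j],X)=0\text{ for all }j\ge d\}. \]
Suppose that $X,Y\in\mathcal F$ and $Y\cong F^nX$ with $n\ge1$. By Lemma \ref{Lem:orbit}(3)(4), $Y\cong\nu Z[d]$ for a perfect $Z\in\D^{\le0}$. So $Y\in\Filt(\add DA[\ge d])$, which forces $Y=0$. Thus $\pi$ is injective on the indecomposable objects of $\mathcal F$, and $\Psi$ is injective.

If $A$ is hereditary, then $\Psi$ is surjective by Theorem \ref{Thm:her}. Conversely, assume that $\Psi$ is surjective. We proceed in three steps.

\emph{Step 1: $A$ has finite global dimension.} Let $L$ be a simple module. Then $\pi L[-1]$ belongs to a $d$-SMS, so $L[-1]\cong F^nX$ for some $X\in\mathcal F$ and $n\in\Z$. If $n\ge0$, then Lemma \ref{Lem:orbit}(3)(4) gives $L[-1]\in\D^{\le0}$, which is false. So $n<0$, and $L$ is perfect by Lemma \ref{Lem:orbit}(4).

\emph{Step 2: lifts of members of $d$-SMSs are stalk complexes.} Let $\mathcal X$ be the class of objects of $\D$ whose image belongs to some $d$-SMS. It contains the simple modules, and it is stable under $[\pm1]$ and $F^{\pm1}$, hence under $\nu^{\pm1}$. We now have $\mathcal F=\D^{\le0}\cap F\D^{\ge1}$. So $F^n\mathcal F$ lies in $\D^{\le0}$ for $n\ge0$, and in $\D^{\ge1}$ for $n<0$. Therefore every shift of an object of $\mathcal X$ lies in $\D^{\le0}$ or in $\D^{\ge1}$. This means that each object of $\mathcal X$ has cohomology in a single degree.

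\emph{Step 3: $A$ is hereditary.} Let $R$ be the set of simple modules of injective dimension at least two. Let $e$ be an idempotent that kills exactly these simple modules. For $Y\in R$, the group $\Ext^j_A(DA,Y)=\mathrm H^j(\nu^{-1}Y)$ is nonzero when $j$ is the injective dimension of $Y$. By Step 2 it vanishes for $j=0,1$. So $DA$ has a projective presentation with terms in $\add eA$.

Let $P=P_2$ be the silting object \eqref{eq:Pm} for $\Gamma=A$. Since $A\ge P\ge A[2]$, we have $P\in\D^{\le0}$ and
\[ DA\in\add(eA)*\add(eA[1])*\D^{\le-2}\subset\D_P^{\le0}. \]
Hence $D\mathrm H^{-j}(P)=\Hom(P,DA[j])=0$ for $j>0$. So $P$ is a module, and $S_P\subset\mathcal X$ by Lemma \ref{Lem:Psi}.

Let $L\notin R$ be simple, and let $L^{(2)}\in S_P$ be as in Lemma \ref{Lem:mut}. It is a stalk complex with $L^{(2)}e\cong Le$, so it is a module. Moreover $\Ext_A^j(L^{(2)},R)=0$ for $j\le2$. Thus the first three terms $Q_2\to Q_1\to Q_0$ of its minimal projective resolution lie in $\add eA$. Multiplying by $e$ gives the start of a projective resolution of $Le$, and $Q_ie\otimes_{eAe}eA\cong Q_i$. Therefore $\Tor_1^{eAe}(Le,eA)=0$. This holds for every simple $eAe$-module, so $eA$ is a projective left $eAe$-module.

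The presentation of $DA$ gives $DA\cong(DA)e\otimes_{eAe}eA$. Tensoring a projective resolution of $(DA)e$ with $eA$ therefore yields a resolution of $DA$ by modules in $\add eA$. So $\Ext_A^j(DA,Y)=0$ for all $j$ and all $Y\in R$. This forces $R=\emptyset$.
\end{proof}

For the counting theorem we pass to corner algebras. The argument is a concrete form of the reduction of simple-minded systems studied in \cite{CSP,J2}.

\begin{Prop}\label{Prop:corner}
Assume that $\C$ has finitely many $d$-SMSs, and let $e\in A$ be an idempotent. Then each simple $eAe$-module is isomorphic in $\C_{-d}(eAe)$ to a positive shift of itself.
\end{Prop}

\begin{proof}
Write the simple module as $Le$, and use the notation of Lemma \ref{Lem:mut} with $\Gamma=B$. Put $Q_m=P_m[-m]$ and $X_m=L^{(m)}[-m]$. Then $Q_{m+1}\ge Q_m$, $X_m\in S_{Q_m}$ and $R\subset\HH_{Q_m}$. For $Y\in R$, Lemmas \ref{Lem:mut} and \ref{Lem:CM}(1) give
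\begin{equation}\label{eq:Xm}
\Hom_\T(X_m,Y[j])=\begin{cases}0&\text{if }j\le0,\\ \Hom_\C(X_m,Y[j])&\text{if }j>0.\end{cases}
\end{equation}
Each $X_m$ belongs to a $d$-SMS, and there are only finitely many such objects in $\C$. So $X_m\cong X_{m'}$ in $\C$ for some $m<m'$. Since $X_m\in\T_{Q_{m'}}^{\le0}$, Lemma \ref{Lem:CM}(1) represents this isomorphism by a morphism $X_{m'}\to X_m$ in $\T$. Its cone $C$ is perfect. By \eqref{eq:Xm} we have $\Hom_\T(C,Y[j])=0$ for all $Y\in R$ and $j\in\Z$.

We claim that $C\in\thick(eB)$. The top of the highest cohomology of $C$ has no summand in $R$. So this cohomology can be covered by a shift of an object of $\add eB$. The cone of the covering map again has no morphisms to shifts of $R$. Repeating this, we obtain for each $N$ a triangle $C'\to C\to C''\to C'[1]$ with $C'\in\thick(eB)$ and $C''\in\T^{\le-N}$. As $C$ is perfect, the map $C\to C''$ is zero for large $N$. The claim follows.

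Hence $Ce$ is perfect over $eBe=eAe\oplus D(eAe)[d-1]$. Therefore $X_{m'}e\cong Le[-m']$ and $X_me\cong Le[-m]$ are isomorphic in $\C_{-d}(eAe)$.
\end{proof}

\begin{Thm}\label{Thm:count}
Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{Thm:A} are equivalent. They imply $\#\,\SMS\C=C_d^+(W)$.
\end{Thm}

\begin{proof}
(a)$\Rightarrow$(b). Let $L$ be a simple $eAe$-module. We apply Lemma \ref{Lem:orbit} to $eAe$. By Proposition \ref{Prop:corner}, $L[m]\cong F^nL$ for some $m>0$ and $n\in\Z$. If $n\le0$, then $L\cong F^{-n}L[m]$ lies in $\D^{\le-m}$ by Lemma \ref{Lem:orbit}(3)(4), which is false. So $n\ge1$, and $L$ is perfect. Thus $eAe$ has finite global dimension, and $\nu^nL\cong L[m-nd]$.

(b)$\Rightarrow$(c) is Theorem \ref{Thm:app} in the appendix.

(c)$\Rightarrow$(a). Apply Theorem \ref{Thm:her} with $\HH=\md H$. The $d$-SMSs correspond to the silting objects of $\Db(H)$ with cohomology in degrees $1-d,\dots,0$. For connected $H$ there are $C_d^+(W)$ of these, by \cite[Theorems 1.1, 1.2]{IJ}, which rest on \cite{BRT,FR,Z}. Both numbers are multiplicative over blocks.
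\end{proof}

\appendix
\section{Algebras whose corners are fractionally Calabi--Yau}

We say that an algebra satisfies (P) if it has finite global dimension and each simple module $L$ satisfies $\nu^nL\cong L[m]$ for some $n\ge1$ and $m\in\Z$. This is the twisted fractionally Calabi--Yau property, stated for simple modules. Its relation to periodicity of the trivial extension is studied in \cite{CDIM}. Many algebras of infinite representation type satisfy (P). The situation changes when (P) is required of every corner.

\begin{Thm}\label{Thm:app}
If $eAe$ satisfies {\rm(P)} for every idempotent $e\ne0$, then $A$ is derived equivalent to a hereditary algebra of Dynkin type.
\end{Thm}

Write $1=\sum_ie_i$ as a sum of primitive orthogonal idempotents, and let $\lambda$ denote the length of a module. We need one family of obstructions.

\begin{Lem}\label{Lem:obs}
Assume that $J=\rad A$ satisfies $J^2=0$, and that $\lambda(e_iJ)+\lambda(Je_i)\ge2$ for all $i$. Then $A$ does not satisfy {\rm(P)}.
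\end{Lem}

\begin{proof}
Let $\Lambda=T(A)$ and let $L$ be simple. Suppose that (P) holds. By Lemma \ref{Lem:orbit}(3) we have $\nu=\sh{-1}[-1]$ on $\hD$. So $\Omega^{n+m}L\cong L\sh n$ over $\Lambda$, and $n+m\ne0$ because $n\ne0$. Thus $L$ is a periodic $\Lambda$-module. Let $b_t$ be the number of indecomposable summands of the $t$-th term of its minimal projective resolution, with $b_{-1}=0$. This sequence is bounded.

On the other hand, $\rad^2\Lambda=J\cdot DA+DA\cdot J$ lies in the socle $D(A/J)$. So $\rad^2(e_i\Lambda)$ has length at most one, while $\lambda(e_i\Lambda)=2+\lambda(e_iJ)+\lambda(Je_i)\ge4$. It follows that $\lambda(\Omega^tL)\le b_t+b_{t-1}$, and hence
\[ 4b_t\le\lambda(\Omega^tL)+\lambda(\Omega^{t+1}L)\le b_{t-1}+2b_t+b_{t+1}\qquad(t\ge0). \]
So $b_{t+1}-b_t\ge b_t-b_{t-1}\ge\dots\ge b_0-b_{-1}=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:app}]
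Each $D_i=e_iAe_i$ is local of finite global dimension, so it is a division ring. For $i\ne j$ write $i\to j$ if $e_iAe_j\ne0$, and call $i$ and $j$ \emph{adjacent} if $i\to j$ or $j\to i$. The \emph{corner on} a set of vertices is $eAe$, where $e$ is the sum of the corresponding idempotents.

\emph{Step 1: there is no oriented cycle.} A shortest oriented cycle has no further arrows between its vertices. So the corner on it has radical square zero, and every vertex has an incoming and an outgoing arrow. This contradicts Lemma \ref{Lem:obs}.

We now argue by induction on the number of vertices; the case of one vertex is clear. Choose a source $s$, and put $e=1-e_s$, $A'=eAe$ and $M=e_sAe=\rad(e_sA)$. Then $eAe_s=0$. By induction, $A'$ is derived equivalent to a hereditary algebra of Dynkin type. Write $M=\bigoplus_aM_a$ as an $A'$-module, where the $M_a$ are nonzero multiples of pairwise non-isomorphic indecomposable modules. The next two steps establish a form of the separation condition of \cite{BL}.

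\emph{Step 2: the $M_a$ have disjoint supports.} Suppose that $M_ae_i\ne0\ne M_be_i$ with $a\ne b$. Then the $D_s$-$D_i$-bimodule $V=Me_i$ has dimension at least two over $D_i$. If it had dimension one over $D_s$, it would be a simple module over $E=\End_{A'}(M)$. The projections onto $M_a$ and $M_b$ give orthogonal central idempotents of $E/\rad E$, and these cannot both act nontrivially on a simple module. So $V$ has dimension at least two on both sides. The corner on $\{s,i\}$ then contradicts Lemma \ref{Lem:obs}.

\emph{Step 3: each block of $A'$ supports at most one $M_a$.} Suppose not. Take a shortest sequence $i_0,\dots,i_r$ of successively adjacent vertices of $A'$ joining the supports of two different summands $M_a$ and $M_b$. By Step 2 we have $r\ge1$. By minimality, only consecutive vertices of the sequence are adjacent, and $i_1,\dots,i_{r-1}$ are not in the support of $M$. So $s,i_0,\dots,i_r$ form a cycle without chords in the adjacency graph.

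The corner on this cycle has radical square zero. Indeed, a nonzero product along $x\to y\to z$ requires a triangle, so it requires $r=1$ and $x=s$. But
\[ Me_{i_0}\cdot e_{i_0}Ae_{i_1}\subset M_ae_{i_1}=0, \]
and similarly with $i_0$ and $i_1$ interchanged. Every vertex of the cycle has two neighbours, so Lemma \ref{Lem:obs} gives a contradiction.

\emph{Step 4: $A$ is derived equivalent to a hereditary algebra.} For a connected hereditary algebra $H'$ of Dynkin type, each indecomposable object of $\Db(H')$ is a summand of $\tau^mH'$ for some $m\in\Z$, where $\tau=\nu[-1]$ \cite{H}. By Step 3, there is therefore a tilting complex $T'\in\per A'$ such that $\End(T')$ is hereditary and $M\in\add T'$. Identify $\per A'$ with $\thick(eA)\subset\per A$, and put $T=T'\oplus e_sA$. For all $j$ we have
\[ \Hom(e_sA,T'[j])=0,\qquad\Hom(T',e_sA[j])=\Hom(T',M[j]). \]
So $T$ is a tilting complex. Put $H=\End(T)$. The indecomposable projective $H$-modules that come from $T'$ have projective radicals, because $\End(T')$ is hereditary. The radical of the remaining one is $\Hom(T,M)$, which is projective because $M\in\add T$. Hence $H$ is hereditary.

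\emph{Step 5: $H$ is of Dynkin type.} Fix $X\in\D$. By (P), the number $\sum_j\dim_k\Hom(X,\nu^{-t}Y[j])$ is bounded in $t$ when $Y$ is a simple $A$-module. By d\'evissage the same holds for every $Y\in\D$. Taking $X=Y=T$, we see that the indecomposable preprojective $H$-modules have bounded length. So $H$ is representation-finite by Auslander's theorem \cite[Theorem VI.1.4]{ARS}.
\end{proof}

\begin{thebibliography}{CDIM}

\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) 85 (2012), 633--668.

\bibitem[AO]{AO} C. Amiot, S. Oppermann, \emph{Cluster equivalence and graded derived equivalence}, Doc. Math. 19 (2014), 1155--1206.

\bibitem[AHR]{AHR} I. Assem, D. Happel, O. Rold\'an, \emph{Representation-finite trivial extension algebras}, J. Pure Appl. Algebra 33 (1984), 235--242.

\bibitem[ARS]{ARS} M. Auslander, I. Reiten, S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

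\bibitem[BL]{BL} R. Bautista, F. Larri\'on, \emph{Auslander--Reiten quivers for certain algebras of finite representation type}, J. London Math. Soc. (2) 26 (1982), 43--52.

\bibitem[BRT]{BRT} A. B. Buan, I. Reiten, H. Thomas, \emph{Three kinds of mutation}, J. Algebra 339 (2011), 97--113.

\bibitem[CDIM]{CDIM} A. Chan, E. Darp\"o, O. Iyama, R. Marczinzik, \emph{Periodic trivial extension algebras and fractionally Calabi--Yau algebras}, arXiv:2012.11927.

\bibitem[CKL]{CKL} A. Chan, S. Koenig, Y. Liu, \emph{Simple-minded systems, configurations and mutations for representation-finite self-injective algebras}, arXiv:1305.2576.

\bibitem[CS]{CS} R. Coelho Sim\~oes, \emph{Mutations of simple-minded systems in Calabi--Yau categories generated by a spherical object}, Forum Math. 29 (2017), 1065--1081.

\bibitem[CSP]{CSP} R. Coelho Sim\~oes, D. Pauksztello, \emph{Simple-minded systems and reduction for negative Calabi--Yau triangulated categories}, Trans. Amer. Math. Soc. 373 (2020), 2463--2498.

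\bibitem[CSPP]{CSPP} R. Coelho Sim\~oes, D. Pauksztello, D. Ploog, \emph{Functorially finite hearts, simple-minded systems in negative cluster categories, and noncrossing partitions}, Compos. Math. 158 (2022); arXiv:2004.00604.

\bibitem[D]{D} A. Dugas, \emph{Torsion pairs and simple-minded systems in triangulated categories}, Appl. Categ. Structures 23 (2015), 507--526.

\bibitem[FR]{FR} S. Fomin, N. Reading, \emph{Generalized cluster complexes and Coxeter combinatorics}, Int. Math. Res. Not. 2005, no. 44, 2709--2757.

\bibitem[Fu]{Fu} R. Fushimi, \emph{Cluster Morita theorem for negative cluster categories}, arXiv:2609.10396.

\bibitem[GL]{GL} W. Geigle, H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite-dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem[GG]{GG} R. Gordon, E. L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982), 111--137.

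\bibitem[H]{H} D. Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[IJ]{IJ} O. Iyama, H. Jin, \emph{Positive Fuss--Catalan numbers and simple-minded systems in negative Calabi--Yau categories}, Int. Math. Res. Not. 2023; arXiv:2002.09952.

\bibitem[IY]{IY} O. Iyama, D. Yang, \emph{Quotients of triangulated categories and equivalences of Buchweitz, Orlov, and Amiot--Guo--Keller}, Amer. J. Math. 142 (2020), 1641--1659.

\bibitem[J1]{J1} H. Jin, \emph{Cohen--Macaulay differential graded modules and negative Calabi--Yau configurations}, Adv. Math. 374 (2020); arXiv:1812.03737.

\bibitem[J2]{J2} H. Jin, \emph{Reductions of triangulated categories and simple-minded collections}, arXiv:1907.05114.

\bibitem[K]{K} B. Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005), 551--581.

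\bibitem[KL]{KL} S. Koenig, Y. Liu, \emph{Simple-minded systems in stable module categories}, Q. J. Math. 63 (2012), 653--674.

\bibitem[KY]{KY} S. Koenig, D. Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014), 403--438.

\bibitem[R]{R} R. Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011), 713--751.

\bibitem[Z]{Z} B. Zhu, \emph{Generalized cluster complexes via quiver representations}, J. Algebraic Combin. 27 (2008), 35--54.

\end{thebibliography}
\end{document}
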